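\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{counting}{Counting Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}

\title{Twisted Betti numbers of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Betti numbers of the configuration spaces of a graph, with coefficients in an arbitrary unitary local system, in terms of zeroth Betti numbers of graphs obtained by deleting vertices. The error is uniform in the local system, so the formula applies to all finite covers at once. Trivial coefficients give the known asymptotics. As new applications, we find the asymptotic multiplicity of every irreducible representation of the symmetric group in the homology of a pure graph braid group in degrees two and higher, uniformly over all partitions, and we find the asymptotic $L^2$-Betti numbers of graph braid groups. When there are many particles, a graph braid group virtually algebraically fibers if and only if the graph has neither tails nor self-loops.
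\end{abstract}

\maketitle

\section{Introduction}

The space $B_k(\Gamma)$ of unordered configurations of $k$ points in a connected graph $\Gamma$ is aspherical \cite{Abr,Ghr}, and its fundamental group is called a graph braid group. The homology of these groups is intricate. It detects planarity in degree one \cite{KP}, and it contains torsion of every order \cite{An}. Its growth in $k$, on the other hand, is governed by elementary features of the graph. We show that the same is true with twisted coefficients.

Throughout, $\Gamma$ is a finite connected graph without bivalent vertices, $E$ is its set of edges, and $V$ is its set of \emph{essential} vertices, those of valence $d(v)\geq3$. We assume $V\neq\varnothing$. For $W\subseteq V$, a component of $\Gamma\setminus W$ is \emph{essential} if it contains an essential vertex, and otherwise it is an interval. Let $\nu(W)$ and $e(W)$ count the components of these two kinds, and set
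\[
\Delta^i=\max_{|W|=i}\big(\nu(W)+e(W)\big),\qquad \eps^i=\max_{|W|=i}e(W).
\]
For a graph without tails, $\eps^i$ is the largest number of edges spanned by $i$ vertices. The homology of $B_k(\Gamma)$ vanishes above degree $|V|$ for all coefficients.

\subsection{Growth phenomena}
An, Drummond-Cole, and Knudsen \cite{ADK20} proved that the $i$th Betti number of $B_k(\Gamma)$ is eventually a polynomial of degree $\Delta^i-1$, confirming an upper bound conjectured by Ramos \cite{Ram}. They later found the leading coefficient \cite{ADK22}. Hainaut, Knudsen, and Wawrykow \cite{HKW} found the asymptotic Betti numbers of the ordered configuration spaces $\Conf_k(\Gamma)$, together with the asymptotic multiplicities of many irreducible representations of the symmetric group $\Sigma_k$.

Each of these theorems concerns a particular family of local systems on $B_k(\Gamma)$, tied together by stabilization maps. Many other local systems are of interest. The homology of a finite index subgroup is homology with twisted coefficients, $L^2$-Betti numbers are limits of twisted Betti numbers, and unitary local systems describe the quantum statistics of particles on a network \cite{HKRS,MS19}. In general, nothing relates the coefficients for one value of $k$ to those for the next, so there is no module over a ring of stabilizations to study.

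\subsection{Twisted coefficients}
Call a local system $L$ of finite rank over an algebraically closed field \emph{reductive} if its monodromy is semisimple on every subgroup of the fundamental group. Unitary local systems are reductive, and so are those of rank one in any characteristic. We write $b_i(X;L)=\dim H_i(X;L)$.

A \emph{tripod} is a small closed three-legged star $S\subseteq\Gamma$ centered at an essential vertex. For $L$ on $B_k(\Gamma)$ and $1\leq r\leq k$, let $f_r(L)$ be the maximum of $b_0(B_r(S)\times\{y\};L)$ over all tripods $S$ and all $y\in B_{k-r}(\Gamma\setminus S)$. Thus $f_1(L)=\rk L$. The space $B_2(S)$ is a homotopy circle, whose generator we call an \emph{exchange}, and $f_2(L)$ is the largest dimension of the fixed space of an exchange. Set
\[
\|L\|=\sum_{r=1}^k r^{2|V|}f_r(L).
\]

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\Gamma$, such that, for all $k\geq1$, all $2\leq i\leq|V|$, and every reductive local system $L$ on $B_k(\Gamma)$,
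\[
\Big|\,b_i(B_k(\Gamma);L)-\sum_{|W|=i}b_0(B_k(\Gamma\setminus W);L)\prod_{v\in W}(d(v)-2)\Big|
\]
is at most $C\min\big\{\rk L\cdot k^{\Delta^i-2},\ \|L\|\cdot k^{\eps^i-2}\big\}$.
\end{theorem}

The sum over $W$ lies between constant multiples of $\rk L\cdot k^{\eps^i-1}$ and $\rk L\cdot k^{\Delta^i-1}$, and the two error bounds are suited to these two extremes. For trivial coefficients, we recover the degree and the leading coefficient found in \cite{ADK20,ADK22}. The Counting Theorem of Section~\ref{sec:growth} has a more precise main term and includes the case $i=1$.

\begin{corollary}\label{cor:main}
Let $2\leq i\leq|V|$.
\begin{enumerate}
\item If $Y\to B_k(\Gamma)$ is any covering of finite degree $n$, and $Y_W$ is the preimage of $B_k(\Gamma\setminus W)$, then
\[
b_i(Y;\mathbb{Q})=\sum_{|W|=i}|\pi_0(Y_W)|\prod_{v\in W}(d(v)-2)+O\big(nk^{\Delta^i-2}\big).
\]
\item If $k$ is large, $L$ is reductive, and no exchange fixes a nonzero vector, then $b_i(B_k(\Gamma);L)/\rk L$ lies between two positive constant multiples of $k^{\eps^i-1}$.
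\end{enumerate}
\end{corollary}

The second statement applies to fermions, that is, to the sign representation in characteristic other than two. It also applies to abelian anyons of any nontrivial phase on a planar graph. So $\Delta^i$ governs the growth for bosons, while $\eps^i$ governs it for these other statistics.

\subsection{Pure braid groups}
Between the two extremes lie the irreducible representations $S^\lambda$ of $\Sigma_k$, and we can treat all of them. Write $s_\lambda$, $h_n$, and $p_1$ for the Schur, complete, and first power sum symmetric functions, and set
\[
F_i=\sum_{|W|=i}\ \frac{(1+h_1+h_2+\cdots)^{\nu(W)}}{(1-p_1)^{e(W)}}\prod_{v\in W}\big((d(v)-1)p_1-1\big).
\]

\begin{theorem}\label{thm:pure}
Let $2\leq i\leq|V|$. As $k\to\infty$, the multiplicity of $S^\lambda$ in $H_i(\Conf_k(\Gamma);\C)$ is
\[
\Big(1+O\big((\log k)^{|V|}/k\big)\Big)\,\langle s_\lambda,F_i\rangle,
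\]
uniformly over all partitions $\lambda$ of $k$.
\end{theorem}

There is no restriction on the shape of $\lambda$. The proof also shows that, for large $k$, every $S^\lambda$ occurs with multiplicity at least a fixed positive fraction of its dimension.

\subsection{$L^2$-Betti numbers and fibering}
Let $\tau(W)$ be the number of essential components of $\Gamma\setminus W$ that are trees, and let $[t^k]$ denote the coefficient of $t^k$.

\begin{theorem}\label{thm:l2}
For $1\leq i\leq|V|$,
\[
b_i^{(2)}(B_k(\Gamma))=[t^k]\sum_{|W|=i}\frac{(1+t)^{\tau(W)}}{(1-t)^{e(W)}}\prod_{v\in W}\big((d(v)-1)t-1\big)+O\big(k^{\eps^{i-1}-1}\big).
\]
If $\eps^{i-1}=0$, then the error vanishes for large $k$. This is the case when $i=1$, and when $i=2$ and $\Gamma$ has no tails or self-loops.
\end{theorem}

A group \emph{virtually algebraically fibers} if some subgroup of finite index maps onto $\mathbb{Z}$ with finitely generated kernel.

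\begin{corollary}\label{cor:fiber}
For large $k$, the group $\pi_1(B_k(\Gamma))$ virtually algebraically fibers if and only if $\Gamma$ has no tails and no self-loops. The kernel of such a fibration is never finitely presented.
\end{corollary}

\subsection{Techniques and previous work}
We work with \'Swi\k{a}tkowski's cube complex \cite{Swi} and cut the graph into stars, in the spirit of \cite{ADK19}. The configuration spaces of a star have homology in degrees zero and one only. This yields a spectral sequence whose $q$th row is a sum over sets of $q$ vertices. Its one-vertex ancestor appears in \cite[\S3.3]{ADK20}, where the terms are controlled by the Noetherian property of the ring of edges.

That property is of no use here, and we replace it by a telescoping argument, Lemma~\ref{lem:telescope}. Feeding particles one at a time into a connected piece of the graph can only shrink the space of coinvariants. The total loss, over all numbers of particles, is therefore at most the rank of $L$. This observation is the source of all our uniformity.

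The factors $d(v)-2$ and the sum over vertex sets are familiar from the case of trees \cite{MS17,Ram} and from \cite{ADK22,HKW}, and the factors $(d(v)-1)t-1$ occur in Gal's formula for the Euler characteristic \cite{Gal}. Our proofs do not use these results. Since we require semisimplicity, we do not recover the part of \cite{HKW} that concerns positive characteristic.

\subsection{Questions}
We leave the following open.
\begin{enumerate}
\item Is the error in the Counting Theorem small compared to the main term for \emph{every} sequence of reductive local systems, when $i\geq2$? We prove this at the two extremes and for all representations of $\Sigma_k$ in characteristic zero, but not in general.
\item What happens without semisimplicity? Does the mod $p$ homology growth in residual towers obey the formula of Theorem~\ref{thm:l2}?
\item How large must $k$ be in Corollary~\ref{cor:fiber}?
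\end{enumerate}

\subsection{Linear outline}
Section~\ref{sec:pool} sets up the cubical model and the quotients of its chain complex that we use. Section~\ref{sec:growth} proves the Counting Theorem and deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:pure} and~\ref{thm:l2} are derived from the Counting Theorem in Sections~\ref{sec:pure} and~\ref{sec:l2}.

\subsection{Conventions}
The letters $C$ and $c$ denote positive constants that depend only on $\Gamma$ and may change from line to line, and the same goes for implied constants. We assume $k>|V|$, since smaller $k$ can be absorbed into the constants. Pullbacks of $L$ are again written $L$, and $\dim H_*$ is the total dimension of homology. We write $[n;a]$ for the number of ways to place $n$ identical particles in $a$ boxes. In particular, $[n;a]=0$ for $n<0$, and $[n;0]=0$ for $n>0$.

\section{Pooled complexes}\label{sec:pool}

\subsection{Graphs}
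Deleting leaves does not affect the homotopy type of a configuration space, so we leave the ends of our graphs open. From now on, a \emph{graph} is the complement of a set of vertices in a finite one-dimensional CW complex, with every remaining vertex of valence at least three. An edge is \emph{inner} if both of its ends are attached and a \emph{tail} if exactly one is. With this convention, $\Gamma\setminus W$ is a graph.

\begin{lemma}\label{lem:add}
Let $U\subsetneq V$ and $v\in V\setminus U$. Passing from $\Gamma\setminus U$ to $\Gamma\setminus(U\cup\{v\})$ replaces one essential component by one or more components. If $U\neq\varnothing$, then $v$ may be chosen so that there are at least two new components, one of them an interval. Hence $\Delta^i$ and $\eps^i$ are nondecreasing in $i$, and they increase strictly on the range $1\leq i\leq|V|$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, connectedness provides an edge from $U$ to some $v\notin U$. This edge becomes an interval component, and $v$ has other edges.
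\end{proof}

\subsection{The cubical model}
A \emph{marked graph} is a graph $\Xi$ with a finite set $M$ of points, called \emph{marks}, in the interiors of its edges. A \emph{leg} is a component of the complement of the vertices and marks. We mark $\Gamma$ at the midpoints of its inner edges, and open subgraphs inherit these marks.

\begin{construction}
The cube complex $X_k(\Xi)$ has one cell for each choice of
\begin{enumerate}
\item a number of particles on each leg,
\item a state at each vertex $v$, which is \emph{empty}, \emph{occupied}, or \emph{active} along one of the $d(v)$ half-edges at $v$, and
\item a set of \emph{active} marks,
\end{enumerate}
with $k$ particles in all, where each non-empty vertex and each active mark counts as one particle. A cell has one coordinate for each active vertex and each active mark. At one end of the coordinate of a vertex, the vertex is occupied. At the other end it is empty, and its particle has joined the leg containing the chosen half-edge. At the two ends of the coordinate of a mark, its particle has joined one or the other adjacent leg.
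\end{construction}

This is \'Swi\k{a}tkowski's complex for the graph subdivided at its marks, with the two half-edge cells at each mark merged. Interpreting its points as configurations gives a homotopy equivalence $X_k(\Xi)\simeq B_k(\Xi)$; see \cite{Swi}, \cite[\S2.1]{CL}, and \cite[\S5.2]{ADK20}. We use it to transfer local systems. Fixing the states at a set $W$ of vertices to be empty or occupied gives a copy of the model for $\Xi\setminus W$, which corresponds to the evident subspace of $B_k(\Xi)$. The components of $X_k(\Xi)$ correspond to the \emph{distributions} of $k$ particles among the components of $\Xi$.

\subsection{Reductive local systems}
Pullbacks, subsystems, and quotients of reductive systems are reductive. We use three further standard facts.
\begin{enumerate}
\item[(R1)] On a product of connected complexes, a reductive system is a direct sum of external tensor products.
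\item[(R2)] The functor $H_0$ is exact on short exact sequences with reductive middle term, since these split.
\item[(R3)] If $L$ is reductive on $Y\times Z$ and $Y$ is connected, then $H_0(Y;L)$ is a reductive system on $Z$. If $Y'\to Y$ is a map with $Y'$ nonempty, then $H_0(Y';L)\to H_0(Y;L)$ is surjective.
\end{enumerate}
By (R3), $f_r(L)$ is nonincreasing in $r$. For the same reason, if a connected piece of $\Gamma$ containing a vertex holds at least $r$ moving particles, while the particles outside it are frozen, then the resulting space of coinvariants has dimension at most $f_r(L)$.

\subsection{Pooling}
Let $\Xi$ be a marked graph and $J\subseteq M$. The components of $\Xi\setminus J$ are called \emph{blocks}. For a block $B$, the complex $Y_B(\ell)=X_\ell(B)$ is connected. Sorting the cells of $X_k(\Xi)$ by the set $T$ of active marks in $J$ and the number $\ell_B$ of particles in each block, we obtain
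\[
C_*(X_k(\Xi);L)=\bigoplus_{T,\ell}C_*\Big(\prod_BY_B(\ell_B);L\Big)[\,|T|\,].
\]
The differential is the sum of the internal differential and maps $\delta_j$ for $j\in J$. Up to sign, $\delta_j$ is the difference of the two maps that slide the particle at $j$ into an adjacent leg. Each of these is induced by a cellular embedding $Y_B(\ell)\to Y_B(\ell+1)$ in one factor, together with parallel transport.

We say that $J$ \emph{isolates} a set $U$ of vertices if the block of each $v\in U$ is a star containing no marks. We denote this block by $v$. The complex $Y_v(\ell)$ then has dimension at most one.

\begin{definition}
If $J$ isolates $U$, the \emph{pooled complex} is the quotient
\[
P^U(J)=\bigoplus_{T,\ell}C_*\Big(\prod_{v\in U}Y_v(\ell_v);\ H_0\Big(\prod_{B\notin U}Y_B(\ell_B);L\Big)\Big)[\,|T|\,]
\]
of $C_*(X_k(\Xi);L)$. When $U=\varnothing$ and $J$ is understood, we write $P(Z;L)$ for the summand corresponding to a union $Z$ of components of $X_k(\Xi)$.
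\end{definition}

For $\Gamma$, the complex $P^V(M)$ is the full cellular chain complex. At the other extreme, $H_0(P(Z;L))=H_0(Z;L)$.

\section{Growth of twisted Betti numbers}\label{sec:growth}

\subsection{The Counting Theorem}
Fix a reductive system $L$ on $B_k(\Gamma)$. For $A\subseteq W\subseteq V$, pull $L$ back to $B_{k-|A|}(\Gamma\setminus W)$ by placing a particle at each vertex of $A$, and write $h_A^W$ for the zeroth Betti number of the result. Our main term is built from
\[
\chi_W(L)=\sum_{A\subseteq W}(-1)^{|W\setminus A|}\,h_A^W\prod_{v\in A}(d(v)-1).
\]
To describe the error, set $r(n)=\max\{1,\lceil(n-|E|)/|V|\rceil\}$ for $0\leq n\leq k$, and put
\begin{gather*}
w(n)=\min\big\{\rk L,\ (n+1)^{|V|}f_{r(n)}(L)\big\},\\
\Omega(U)=\sum_{s=0}^{|V|}\sum_{n=0}^k\,[n;\nu(U)]\,[k-s-n;e(U)]\,w(n).
\end{gather*}
Thus $\Omega(U)$ counts distributions of about $k$ particles in $\Gamma\setminus U$, weighted according to the number $n$ of particles in essential components.

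\begin{counting}
Let $1\leq i\leq|V|$ and $\eta=\sum_{|U|<i}\Omega(U)$. Then
\[
\Big|\,b_i(B_k(\Gamma);L)-\sum_{|W|=i}\chi_W(L)\Big|\leq C\eta,
\]
and $\chi_W(L)\geq-C\eta$ whenever $|W|=i$.
\end{counting}

\begin{lemma}\label{lem:omega}
For every $U\subseteq V$, we have
\begin{enumerate}
\item $\Omega(U)\leq C\rk L\cdot k^{\nu(U)+e(U)-1}$,
\item $\Omega(U)\leq C\|L\|\,k^{e(U)-1}$, and
\item $\Omega(U)\leq Ck^{2|V|}f_2(L)$ if $e(U)=0$ and $k$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $w\leq\rk L$. Next, note that $[n;\nu(U)]\,w(n)\leq Cr(n)^{2|V|}f_{r(n)}$ and that $r(n)$ takes each value a bounded number of times. This proves (2) when $e(U)\geq1$. If $e(U)=0$, only the terms $n=k-s$ contribute, and these have $r(n)\geq ck$. Since $f_r$ is nonincreasing, we obtain (3). Monotonicity also gives $r^{2|V|+1}f_r\leq C\|L\|$, which completes (2).
\end{proof}

\begin{example}\label{ex:k4}
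For trivial coefficients, $\chi_W$ is the coefficient of $t^k$ in
\[
(1-t)^{-\nu(W)-e(W)}\prod_{v\in W}\big((d(v)-1)t-1\big).
\]
The table compares the Betti numbers of the complete graph on four vertices for large $k$, taken from \cite[Table~1]{ADK20}, with the main term. The error has the order $k^{\Delta^{i-1}-1}$ allowed by Lemma~\ref{lem:omega}(1), so this bound is sharp. The last column comes from Theorem~\ref{thm:l2}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cccccc}
i&\Delta^i&\eps^i&b_i&b_i-\sum\chi_W&b_i^{(2)}\\\hline
1&1&0&4&0&0\\
2&2&1&6k-15&3&12\\
3&4&3&4\binom{k-3}{3}&12k+O(1)&4k^2+O(k)\\
4&6&6&\binom{k-3}{5}&\frac23k^3+O(k^2)&\frac1{120}k^5+O(k^4)
\end{array}
\]
\end{example}

The theorem rests on three propositions about the pooled complexes of $\Gamma$.

\begin{proposition}\label{prop:ss}
There are non-negatively graded complexes $N_U(J)$, defined whenever $J$ isolates $U$, and first quadrant homological spectral sequences
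\[
E^2_{p,q}=\bigoplus_{U'\subseteq U,\ |U'|=q}H_p(N_{U'}(J))\implies H_{p+q}(P^U(J)).
\]
Up to isomorphism, $H_0(N_U(J))$ does not depend on $J$.
\end{proposition}

\begin{proposition}\label{prop:bound}
If $J$ isolates $U$, then $\dim H_*(P^U(J))\leq C\,\Omega(U)$.
\end{proposition}

\begin{proposition}\label{prop:euler}
Let $J_W$ be the set of marks on edges incident to $W$. The homology of $P^W(J_W)$ vanishes above degree $|W|$, and its Euler characteristic is $(-1)^{|W|}\chi_W(L)$.
\end{proposition}

We first explain how these fit together.

\begin{proof}[Proof of the Counting Theorem]
The top row of the spectral sequence for $P^U(J)$ is $H_*(N_U(J))$. From the second page on, it supports no differentials and is hit only from lower rows. Hence
\[
\dim H_*(N_U(J))\leq\dim H_*(P^U(J))+\sum_{U'\subsetneq U}\dim H_*(N_{U'}(J)).
\]
By induction and Proposition~\ref{prop:bound}, $\dim H_*(N_U(J))\leq C\eta$ whenever $|U|<i$. So, in each of our spectral sequences, the rows $q<i$ of the second page have total dimension at most $C\eta$.

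Consider the spectral sequence for $P^V(M)=C_*(X_k(\Gamma);L)$. Every entry of total degree $i$ other than $E_{0,i}$ lies in a row $q<i$, and so does the source of every differential into $E_{0,i}$. Therefore
\begin{equation}\label{eq:first}
\Big|\,b_i(B_k(\Gamma);L)-\sum_{|W|=i}\dim H_0(N_W(M))\Big|\leq C\eta.
\end{equation}

Now fix $W$ with $|W|=i$ and consider the spectral sequence for $P^W(J_W)$. By Proposition~\ref{prop:euler}, the entries $E^2_{p,i}$ with $p\geq1$ do not survive. They must be hit from lower rows, so their total dimension is at most $C\eta$. Computing the Euler characteristic on the second page gives
\begin{equation}\label{eq:second}
\big|\,\chi_W(L)-\dim H_0(N_W(J_W))\big|\leq C\eta.
\end{equation}
Since $H_0(N_W(J_W))\cong H_0(N_W(M))$, both claims follow from \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Proposition~\ref{prop:ss}]
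Filter $P^U(J)$ by $|T|$. The first page is the sum over $(T,\ell)$ of the homology groups of the products $\prod_{v\in U}Y_v(\ell_v)$, with the coefficients appearing in the definition of $P^U(J)$. Its differential is $\sum_j\delta_j$.

For $U'\subseteq U$, consider the classes represented by cycles of degree one in the factors $v\in U'$ and degree zero in the other factors. If $L=\boxtimes_BL_B$ on the product $\prod_BY_B(\ell_B)$, then these classes form the K\"unneth summand
\[
\bigotimes_{v\in U'}H_1(Y_v(\ell_v);L_v)\otimes\bigotimes_{B\notin U'}H_0(Y_B(\ell_B);L_B).
\]
By (R1), the first page is therefore the direct sum of these subspaces over all $U'$. Each $\delta_j$ preserves multidegrees of chains, so this is a decomposition of complexes. Define $N_U(J)$ to be the summand $U'=U$. The displayed formula shows that the projection $P^U(J)\to P^{U'}(J)$ identifies the summand indexed by $U'$ with $N_{U'}(J)$. This gives the second page.

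For the last claim, the projection $P^U(M)\to P^U(J)$ induces a chain map $N_U(M)\to N_U(J)$. Fix an index $(T,\ell)$ for $J$, and decompose $L$ on the corresponding product as in (R1). For each tensor product in this decomposition, the terms of $N_U(M)$ lying over $(T,\ell)$, equipped with the maps $\delta_j$ for $j\notin J$, form the complex
\[
\bigotimes_{v\in U}H_1(Y_v(\ell_v);L_v)\otimes\bigotimes_{B\notin U}P(Y_B(\ell_B);L_B),
\]
where each block $B$ is cut at all of its marks. The zeroth homology of this complex is the corresponding summand of $N_U(J)$. The case $T=\varnothing$ shows that $N_U(J)_0$ is the quotient of $N_U(M)_0$ by the images of the $\delta_j$ with $j\notin J$. The case $|T|=1$ shows that $N_U(M)_1\to N_U(J)_1$ is surjective. Together, these facts imply that the map is an isomorphism on $H_0$.
\end{proof}

\subsection{Telescoping}
In the next two lemmas, $\Xi$ is any marked graph, $J$ is a set of its marks, and $L$ is reductive on $X_k(\Xi)$. Given a block $B$, let $J_B\subseteq J$ be the set of marks adjacent to $B$, and let $\Xi'=\Xi\setminus(B\cup J_B)$, cut at $J\setminus J_B$.

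\begin{lemma}\label{lem:peel}
Suppose that $j\in J_B$ has $B$ on exactly one side. Then $P(X_k(\Xi);L)$ has a finite filtration whose graded pieces, indexed by $T_0\subseteq J_B\setminus\{j\}$ and $n\geq0$, are quasi-isomorphic to shifts of the complexes
\[
P\big(X_{k-n-|T_0|}(\Xi');K_n\big).
\]
Here, with particles frozen at the marks of $T_0$, the system $K_0$ is the restriction of $L$. For $n\geq1$, the system $K_n$ is the kernel of the surjection
\[
H_0(Y_B(n-1);L)\longrightarrow H_0(Y_B(n);L)
\]
given by sliding a particle from $j$ into $B$.
\end{lemma}
\begin{proof}
First filter by the cardinality of $T_0=T\cap(J_B\setminus\{j\})$. This removes the differentials at the marks of $J_B$ other than $j$. Then filter by $n$, the number of particles in $B$ or at $j$. The term of $\delta_j$ that slides the particle into $B$ preserves $n$, and the other term lowers it. The remaining differentials preserve $n$.

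The piece with $n=0$ is as stated. For $n\geq1$, the piece is the cone of the map obtained by applying $P$ to the displayed map of local systems on $X_{k-n-|T_0|}(\Xi')$. This map is a surjection of reductive systems by (R3), so by (R2) the cone is quasi-isomorphic to a shift of the pooled complex of its kernel.
\end{proof}

Suppose in particular that $B$ is an interval, containing no marks, whose only adjacent mark is $j$. Then every $Y_B(n)$ is a point, and $K_n=0$ for $n\geq1$. So we may \emph{erase} $B$ and $j$ without changing the homology of $P$.

\begin{lemma}\label{lem:telescope}
For every component $Z$ of $X_k(\Xi)$, we have
\[
\dim H_*(P(Z;L))\leq2^{|J|}\rk L.
\]
\end{lemma}
\begin{proof}
We induct on the number of blocks. If there are none, then $Z$ is a point and the claim is clear.

Suppose first that some block $B$ is the only block in its component of $\Xi$. Filter by the cardinality of $T_0=T\cap J_B$. The number $\ell$ of particles in $B$ is determined by $Z$ and $T_0$. The graded pieces are shifts of pooled complexes on a single component of the model for $\Xi'$, with coefficients $H_0(Y_B(\ell);L)$ of rank at most $\rk L$. There are at most $2^{|J_B|}$ of them, and induction applies.

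Otherwise, choose a component of $\Xi$ and form the graph whose vertices are its blocks and whose edges are its marks in $J$. Let $B$ be a leaf of a spanning tree, and let $j$ be the edge of the tree at $B$. Removing $B$ and $J_B$ leaves this component nonempty and connected. So, for fixed $T_0$ and $n$, the part of the piece in Lemma~\ref{lem:peel} that belongs to $Z$ lives on a single component $Z_n$ of $X_{k-n-|T_0|}(\Xi')$, whenever it is present.

Fix $T_0$, and let $q(n)$ be the rank of the local system $H_0(Y_B(n);L)$ on the connected space $Z_n$, with no particle at $j$. The target of the surjection defining $K_n$ has rank $q(n)$. The source has a particle at $j$. Sliding this particle away from $B$ maps $Z_n$ into $Z_{n-1}$ and identifies the source with the pullback of the system on $Z_{n-1}$. Hence the source has rank $q(n-1)$, and
\[
\sum_{n\geq0}\rk K_n=q(0)+\sum_{n\geq1}\big(q(n-1)-q(n)\big)\leq2\rk L.
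\]
Each $K_n$ is reductive. Applying the inductive hypothesis and summing over $T_0$ gives
\[
\dim H_*(P(Z;L))\leq2^{|J_B|-1}\cdot2^{|J|-|J_B|}\cdot2\rk L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Filter $P^U(J)$ by the number of active vertices in $U$. The associated graded is a sum over the boundedly many choices of states at $U$. For a choice with $s$ non-empty vertices, the summand is a shift of $P(X_{k-s}(\Gamma\setminus U);L)$. Here the legs at $U$ have become interval blocks, each adjacent to at most one mark. Erase every mark adjacent to such a leg, along with one such leg. What remains consists of $e(U)$ unmarked intervals and $\nu(U)$ essential components, all of whose blocks contain vertices.

Consider a distribution with $n$ particles in the essential components. By Lemma~\ref{lem:telescope}, it contributes at most $2^{|E|}\rk L$ to the homology. On the other hand, its pooled complex has at most $2^{|E|}(n+1)^{|V|}$ summands. In each of them, if $n>|E|$, some block containing a vertex holds at least $(n-|E|)/|V|$ particles. So each summand has dimension at most $f_{r(n)}(L)$. The contribution is therefore at most $2^{|E|}w(n)$, and summing over distributions proves the claim.
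\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
Use the same filtration with $U=W$ and $J=J_W$. This time every mark of $J$ is erased. So a choice of states with non-empty set $A$ contributes homology only in the degree equal to its number of active vertices, which is at most $|W|$. This homology is $H_0(X_{k-|A|}(\Gamma\setminus W);L)$. Parallel transport along the coordinates of the active vertices shows that its dimension is $h_A^W$. A non-empty vertex has $d(v)$ active states and one occupied state, so the Euler characteristic is $\sum_Ah_A^W\prod_{v\in A}(1-d(v))$.
\end{proof}

\subsection{The leading term}
It remains to replace $\chi_W$ by the simpler expression in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:shift}
Let $A\subseteq W$ and $v\in W\setminus A$, and write $A'=A\cup\{v\}$.
\begin{enumerate}
\item If $v$ is adjacent to two distinct components of $\Gamma\setminus W$, then
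\[
|h^W_{A'}-h^W_A|\leq C\rk L\cdot k^{\nu(W)+e(W)-2}.
\]
\item If $v$ is adjacent to an interval component, then
\[
|h^W_{A'}-h^W_A|\leq C\|L\|\,k^{e(W)-2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h_{A'}^W=\sum_mg(m)$ and $h_A^W=\sum_mh(m)$ as sums over distributions. Let $D$ be a component adjacent to $v$, and write $m+D$ for $m$ with one more particle in $D$. Sliding the particle at $v$ into $D$ shows that $h(m+D)\leq g(m)$. The terms of $h_A^W$ not of the form $h(m+D)$ are those in which $D$ is empty.

For (2), let $D$ be the interval. Then $h(m+D)=g(m)$. A distribution with $n$ particles in essential components has $h(m)\leq w(n)$. So the terms with $D$ empty are bounded as in Lemma~\ref{lem:omega}(2), with one interval fewer.

For (1), let $D'\neq D$ also be adjacent to $v$. The terms with $D$ empty obey the stated bound. Let $q(m)$ be the dimension of the coinvariants for motions of the particles in $D$ alone, where $A'$ is occupied and the other particles are frozen according to $m$. Let $q'(m)$ be the corresponding dimension after the particle at $v$ has joined those moving in $D$. Right exactness of coinvariants gives
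\[
0\leq g(m)-h(m+D)\leq q(m)-q'(m).
\]
If $m$ has a particle in $D'$, then sliding it onto $v$ shows that $q'(m)=q(m+D-D')$. Thus the right-hand sides telescope along each line of distributions in the direction $D-D'$, with sum at most $\rk L$. There are at most $Ck^{\nu(W)+e(W)-2}$ such lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $i\geq2$, Lemma~\ref{lem:add} gives $\Delta^{i-1}<\Delta^i$ and $\eps^{i-1}<\eps^i$. By Lemma~\ref{lem:omega}, the error in the Counting Theorem obeys both of the required bounds. If every $h_A^W$ is replaced by $h^W_\varnothing=b_0(B_k(\Gamma\setminus W);L)$, then $\chi_W$ becomes $h_\varnothing^W\prod_{v\in W}(d(v)-2)$. So it suffices to show that $|h_A^W-h_\varnothing^W|$ obeys both bounds.

If $\nu(W)+e(W)<\Delta^i$, then each $h_A^W$ is itself at most $C\rk L\cdot k^{\Delta^i-2}$. Otherwise, every $v\in W$ is adjacent to two components, since omitting $v$ from $W$ must lower the number of components. Then Lemma~\ref{lem:shift}(1) applies.

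Similarly, $h_A^W\leq\Omega(W)$, which is at most $C\|L\|k^{\eps^i-2}$ if $e(W)<\eps^i$. Otherwise, every $v\in W$ is adjacent to an interval, and Lemma~\ref{lem:shift}(2) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), take $L$ to be the complex permutation system of the covering. In (2), we have $\|L\|=\rk L$. The distributions supported on intervals have contractible configuration spaces, so
\[
\rk L\cdot[k;e(W)]\leq b_0(B_k(\Gamma\setminus W);L)\leq\Omega(W)\leq C\rk L\cdot k^{e(W)-1}.
\]
Now apply the second bound of Theorem~\ref{thm:main}.
\end{proof}

\section{Pure braid groups}\label{sec:pure}

Let $L=S^\lambda$, regarded as a complex local system on $B_k(\Gamma)$, and write $d_\lambda$ for its rank. The multiplicity we seek is $b_i(B_k(\Gamma);L)$. The ordered configuration spaces of a connected graph with an essential vertex are connected \cite{Abr}. So the monodromy of a component of $B_{k-|A|}(\Gamma\setminus W)$ is the Young subgroup determined by the numbers $m\in\mathbb{N}^{\nu(W)}$ of particles in the essential components. Its space of invariants has dimension
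\[
\kappa_m=\big\langle s_\lambda,\ h_{m_1}\cdots h_{m_{\nu(W)}}\,p_1^{\,k-|m|}\big\rangle.
\]
It follows that
\begin{equation}\label{eq:kostka}
\chi_W(L)=\sum_{|m|\leq k}\kappa_m\,\gamma_W(k-|m|),\qquad
\gamma_W(j)=[t^j]\,\frac{\prod_{v\in W}((d(v)-1)t-1)}{(1-t)^{e(W)}},
\end{equation}
and hence $\sum_{|W|=i}\chi_W(L)=\langle s_\lambda,F_i\rangle$. Likewise, $f_r(L)$ is the dimension of the $\Sigma_r$-invariants.

We must show that the error is small compared to this main term. Set $\rho=k-\lambda_1$ and $R=k/(\rho+1)$, so that $1\leq R\leq k$. The next lemma says that $R$ is the scale at which invariants disappear.

\begin{lemma}\label{lem:specht}
We have $\kappa_m\geq d_\lambda(1-|m|/R)$ and $f_r(L)\leq2d_\lambda\exp(-r/4R)$.
\end{lemma}
\begin{proof}
We use the standard fact that the sum of all transpositions acts on $S^\lambda$ by the sum $\operatorname{ct}(\lambda)$ of the contents of the boxes of $\lambda$; see \cite[\S I.7]{Mac}.

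In reading order, the $t$th box below the first row has content at least $-t$. So $\operatorname{ct}(\lambda)\geq\binom{\lambda_1}{2}-\binom{\rho+1}{2}$, and the normalized character of a transposition is at least $1-2\rho/(k-1)$. Its fixed space therefore has codimension at most $d_\lambda\rho/(k-1)\leq d_\lambda/R$. The Young subgroup is generated by at most $|m|$ transpositions, which gives the first claim.

For the second, let $1\leq j<k$, and let $\Pi_j$ be the projection onto the $\Sigma_j$-invariants, so that $f_j=\operatorname{tr}\Pi_j$. Put $\Theta=\sum_{a\leq j<b}(a\,b)$. From $(j+1)\Pi_{j+1}=\big(1+\sum_{a\leq j}(a\ \,j{+}1)\big)\Pi_j$ and symmetry in the last $k-j$ letters, we get
\[
(j+1)f_{j+1}=f_j+\frac{\operatorname{tr}(\Theta\,\Pi_j)}{k-j}.
\]
By Pieri's rule, the image of $\Pi_j$ is a sum of $\Sigma_{k-j}$-modules $S^\mu$ with $\lambda/\mu$ a horizontal strip of size $j$. On such a summand, $\Theta$ acts by $\operatorname{ct}(\lambda)-\operatorname{ct}(\mu)-\binom j2$. The boxes of the strip have distinct contents less than $\lambda_1$, so this scalar is at most $j(\lambda_1-j)$. Since $(\lambda_1-j)/(k-j)\leq\lambda_1/k$, we conclude that
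\[
f_{j+1}\leq\frac{1+j\lambda_1/k}{j+1}\,f_j\leq\Big(1-\frac{\rho}{2k}\Big)f_j.
\]
If $\rho\geq1$, then $\rho/2k\geq1/4R$, and the claim follows by induction on $r$. If $\rho=0$, then $R=k$ and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Put $\omega(U)=R^{\nu(U)}k^{e(U)-1}$, and let $\omega_*$ be the maximum of $\omega(U)$ over $|U|<i$.

We first bound the error. By Lemma~\ref{lem:specht}, there is a constant $C_1$ such that the terms of $\Omega(U)$ with $n>C_1R\log k$ sum to at most $Cd_\lambda/k$, which is at most $Cd_\lambda\omega(U)$. For the other terms, use $w(n)\leq d_\lambda$. If $e(U)\geq1$, they sum to at most $Cd_\lambda(R\log k)^{\nu(U)}k^{e(U)-1}$. If $e(U)=0$, they occur only when $k\leq CR\log k$, and they sum to at most $Cd_\lambda k^{\nu(U)-1}$, which gives the same bound. Thus
\begin{equation}\label{eq:error}
\eta\leq Cd_\lambda(\log k)^{|V|}\omega_*.
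\end{equation}

Next we bound the main term from below. Since $1\leq R\leq k$, Lemma~\ref{lem:add} shows that adding a vertex to $U$ never decreases $\omega$. It also shows that, for nonempty $U\neq V$, a suitable vertex creates an interval and multiplies $\omega$ by at least $k$. As $i\geq2$, there is therefore a set $W$ with $|W|=i$, $e(W)\geq1$, and $\omega(W)\geq k\omega_*$.

Write $\nu=\nu(W)$. Since $\prod_{v\in W}(d(v)-2)>0$, there is a constant $j_0$ such that $\gamma_W(j)\geq cj^{e(W)-1}$ for $j\geq j_0$. There are at least $cR^\nu$ indices $m$ with $|m|\leq R/2$, and each has $\kappa_m\geq d_\lambda/2$ by Lemma~\ref{lem:specht}. For large $k$, these terms of \eqref{eq:kostka} contribute at least $cd_\lambda\omega(W)$.

A term of \eqref{eq:kostka} can be negative only if $|m|>k-j_0$. In that case some entry of $m$ is at least $ck$. So, by Lemma~\ref{lem:specht}, these terms sum in absolute value to at most
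\[
Cd_\lambda k^{\nu-1}\exp(-ck/R)\leq Cd_\lambda R^\nu/k\leq Cd_\lambda\omega(W)/k.
\]
Hence $\chi_W(L)\geq cd_\lambda\omega(W)\geq cd_\lambda k\omega_*$ for all $k$ beyond a threshold independent of $\lambda$.

By the Counting Theorem, each of the other terms $\chi_{W'}(L)$ is at least $-C\eta$. In view of \eqref{eq:error}, we obtain $\langle s_\lambda,F_i\rangle\geq cd_\lambda k\omega_*$ for large $k$. Dividing \eqref{eq:error} by this bound completes the proof.
\end{proof}

Since $\omega_*\geq1/k$, the last inequality also justifies the remark following Theorem~\ref{thm:pure}.

\section{$L^2$-Betti numbers}\label{sec:l2}

Fix $k$ and let $G=\pi_1(B_k(\Gamma))$. This group embeds in a right-angled Artin group \cite{CW}. It is therefore torsion-free, residually finite, and virtually residually finite rationally solvable (RFRS) \cite{Ago}. Choose a descending chain of finite index normal subgroups $G_n$ with trivial intersection, and set $L_n=\C[G/G_n]$. L\"uck's approximation theorem \cite{Luc94} states that
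\[
b_i^{(2)}(B_k(\Gamma))=\lim_{n\to\infty}b_i(B_k(\Gamma);L_n)/\rk L_n.
\]

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
For a subgroup $K\leq G$, we have $b_0(K;L_n)/\rk L_n=1/[K:K\cap G_n]$. This tends to $1$ if $K$ is trivial and to $0$ otherwise, since $G$ is torsion-free. An exchange is nontrivial because it induces a transposition, and the exchanges form finitely many conjugacy classes. Hence $f_r(L_n)/\rk L_n\to0$ for $r\geq2$, and $\|L_n\|/\rk L_n\to1$.

Similarly, $h_A^W/\rk L_n$ tends to the number of components of $B_{k-|A|}(\Gamma\setminus W)$ whose fundamental group has trivial image in $G$. If an essential component of $\Gamma\setminus W$ holds two or more particles, then the image contains an exchange. If a component containing a cycle holds one particle, then the image is detected by the homomorphism $G\to H_1(\Gamma)$ that sums the paths of the particles. In the remaining cases, each essential component is either empty or a tree holding one particle, and the corresponding component of the configuration space is contractible. So the limit is
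\[
[t^{k-|A|}]\,\frac{(1+t)^{\tau(W)}}{(1-t)^{e(W)}}.
\]
Thus $\sum_W\chi_W(L_n)/\rk L_n$ tends to the main term of the theorem.

Divide the inequality of the Counting Theorem by $\rk L_n$ and let $n\to\infty$. Lemma~\ref{lem:omega}(2) gives the error $O(k^{\eps^{i-1}-1})$. If $\eps^{i-1}=0$ and $k$ is large, Lemma~\ref{lem:omega}(3) shows that the error vanishes. Finally, $\eps^0=0$, and $\eps^1$ is the largest number of tails and self-loops at a single vertex.
\end{proof}

Whenever $\eps^i\geq1$, and in particular for all $2\leq i\leq|V|$, it follows that
\begin{equation}\label{eq:l2}
b_i^{(2)}(B_k(\Gamma))\sim\frac{k^{\eps^i-1}}{(\eps^i-1)!}\sum_{|W|=i,\ e(W)=\eps^i}2^{\tau(W)}\prod_{v\in W}(d(v)-2).
\end{equation}

\begin{example}
Suppose that $\Gamma$ has no tails, self-loops, or multiple edges. For large $k$, we have $b_1^{(2)}(B_k(\Gamma))=0$ and
\[
b_2^{(2)}(B_k(\Gamma))=\sum_{uv\in E}2^{\tau(\{u,v\})}(d(u)-2)(d(v)-2).
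\]
The second $L^2$-Betti number is thus eventually constant, although the ordinary second Betti number is unbounded.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:fiber}]
By a theorem of Kielak \cite{Kie}, an infinite, finitely generated, virtually RFRS group virtually algebraically fibers if and only if its first $L^2$-Betti number vanishes. If $\Gamma$ has a tail or a self-loop, then $\eps^1\geq1$, and $b_1^{(2)}>0$ for large $k$ by \eqref{eq:l2}. Otherwise, the series in Theorem~\ref{thm:l2} for $i=1$ is a polynomial, so $b_1^{(2)}=0$ for large $k$.

In the latter case $|V|\geq2$, so $b_2^{(2)}>0$ for large $k$ by \eqref{eq:l2}. The same then holds for every subgroup of finite index. But an extension of $\mathbb{Z}$ by a finitely presented group has vanishing second $L^2$-Betti number \cite[Theorem~7.2]{Luc02}.
\end{proof}

\end{document}
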